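\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Ind}{\op{Ind}}
\newcommand{\End}{\op{End}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Sur}{\op{Sur}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\rad}{\op{rad}}
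\newcommand{\rk}{\op{rk}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\Kbar}{\overline K}
\newcommand{\Qalg}{\overline{\mb Q}}
\newcommand{\Fbar}{\overline{\mb F}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\x}{\mathbf x}

\title{Fixed points and Kac theory for ramified species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fei has determined how many indecomposable representations of an acyclic
ramified species over $k((t))$ have a given rank and residue degree, for
$k$ algebraically closed of characteristic zero. We give a short proof
of this theorem which treats all imaginary roots at once. Since the Kac
polynomial is monic, the space of indecomposables equipped with an
automorphism has one component of top dimension, and a smooth projective
model of it has no holomorphic forms of positive degree. The unfolding
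automorphism therefore has a fixed point on this model, and generic arcs
through that point supply the required representations.

We also reprove Fei's constant-term theorem for symmetrizable Kac--Moody
algebras. In place of BPS cohomology we count surjections from nilpotent
preprojective modules onto semisimple ones.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

An indecomposable representation over a perfect field determines a
Galois orbit of indecomposables over the algebraic closure, and one may
ask how many orbits there are of each length. Fei \cite{Fei} has answered
this question for species over Laurent-series fields. We derive his
classification, in its full generality, from a fixed-point theorem.

The starting point is the work of Kac \cite{Kac80,Kac83}, who matched the
indecomposable representations of a quiver with positive roots and
showed that the absolutely indecomposable ones over $\mb F_q$ are
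counted by monic polynomials. Hubery \cite{Hubery} carried the root
correspondence over to quivers with an automorphism. Deng and Du
\cite{DengDu} described representations of species over finite fields by
Frobenius orbits. Over $k((t))$ a new difficulty appears: a geometrically
integral variety may have no rational point, so a family of geometric
indecomposables need not, a priori, contain a Galois-invariant member.

Kac also conjectured that the constant terms of his polynomials are root
multiplicities. This was proved by Crawley-Boevey and Van den Bergh
\cite{CBVdB} for indivisible roots and by Hausel \cite{Hausel} for all
roots. Bozec, Schiffmann and Vasserot \cite{BSV} recast Hausel's proof as
a point count on Lusztig's nilpotent variety. The symmetrizable version
is again due to Fei.

\subsection*{Species and their unfoldings}
We keep the notation of \cite{Fei}, and the lettering of its theorems.
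Fix an algebraically closed field $k$ of characteristic zero and put
$K=k((t))$, $K_m=k((t^{1/m}))$ and $\Kbar=\bigcup_mK_m$. An
\emph{acyclic ramified species} is a tensor algebra $\Lambda=T_R(A)$,
where $R=\prod_{i\in I}K_{d_i}$ is a finite product and
$A=\bigoplus A_{ij}$ is a finite-dimensional $K$-central $R$-bimodule
whose graph $\{i\to j:A_{ij}\ne0\}$ has no loops or oriented cycles. The
\emph{rank} $\rk M\in\mb N^I$ of a module lists the dimensions of its
vertex spaces over the fields $K_{d_i}$.

Over $\Kbar$ the algebra $\Lambda$ becomes the path algebra of a quiver
$\Qt$, its \emph{unfolding}, and Galois conjugation induces an
automorphism $a$ of $\Qt$ (Section~\ref{sec:unfold}). There are $d_i$
vertices above $i$, and they form one $a$-orbit. A module of rank $\beta$
acquires the dimension vector $\iota\beta$, which has the value $\beta_i$
at each vertex above $i$. Let $q_{\Qt}$ be the Tits form of $\Qt$, and put
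$q_d(\beta)=q_{\Qt}(\iota\beta)$. The \emph{Cartan matrix} $C$ of the
species is defined by $q_d(\beta)=\frac12\beta^{\mathsf T}DC\beta$, with
$D=\op{diag}(d_i)$ and $DC$ symmetric.

\subsection*{Residue degrees and root orbits}
Let $\Ind_{\beta,e}(\Lambda)$ be the set of isomorphism classes of
indecomposables $M$ of rank $\beta$ with $\End M/\rad\End M\cong K_e$.
For a dimension vector $\alpha$ of $\Qt$, let $s(\alpha)$ be the length
of its $a$-orbit and let $\mc N_e\alpha=\sum_{j=0}^{e-1}a^j\alpha$. Put
\[ \ms R_{\beta,e}=\{\alpha\in\Delta^+(\Qt):a^e\alpha=\alpha,\
   \mc N_e\alpha=\iota\beta\}/\langle a\rangle, \]
where $\Delta^+(\Qt)$ is the set of positive roots. Inside this finite
set, $\ms R^{\mathrm{im}}_{\beta,e}$ consists of the orbits of imaginary
roots, and $\ms R^{\mathrm{re,exact}}_{\beta,e}$ of the orbits of real
roots that have length exactly $e$. The main theorem of \cite{Fei} is the
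following.

\begin{theoremA}[Fei]
Let $\beta\ne0$ and $e\ge1$. Then
\[ \#\Ind_{\beta,e}(\Lambda)=
\begin{cases}
|K|&\text{if }\ms R^{\mathrm{im}}_{\beta,e}\ne\varnothing,\\[2pt]
|\ms R^{\mathrm{re,exact}}_{\beta,e}|&\text{otherwise.}
\end{cases} \]
This number is the same for all acyclic orientations of the given
bimodules, and it vanishes unless $e$ divides every $d_i\beta_i$.
\end{theoremA}

\noindent\emph{The idea of the proof.}
The issue is to realize every admissible orbit length at an imaginary
root $\alpha$. Consider the space $Z$ of pairs $(X,g)$, where $X$ is an
absolutely indecomposable representation on fixed spaces of dimension
$\alpha$ and $g\in\Aut X$. The proof has three steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item By Kac's theorem and the orbit--stabilizer formula, $|Z(\mb F_q)|$
is a monic polynomial in $q$.
\item It follows that a smooth projective model $Y$ of the
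top-dimensional part of $Z$ is connected and has $H^i(Y,\mc O_Y)=0$ for
$i>0$. Hence $a^{s(\alpha)}$ has a fixed point on $Y$.
\item In eigencoordinates at that point, rescaling by fractional powers
of $t$ turns the twisted Galois action into the usual one. Orbits of any
length can then be written down.
\end{enumerate}

The proof in \cite[Sections~3--5]{Fei} separates two cases. Roots of
negative norm are moved to the fundamental region, and families are
carried back by reflection functors and by changes of orientation through
deformed preprojective algebras. For isotropic roots, Fei constructs a
quotient curve and uses the Kac polynomial to show that its genus is
zero. That last argument is the closest antecedent of ours: step~(2) is a
version of it valid in every dimension. It makes the first case
unnecessary, and working with $Z$ avoids quotients altogether. In
exchange we quote three general theorems of algebraic geometry, stated in
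Section~\ref{sec:fixed}, none of which involves quivers or Laurent
series. The Lefschetz formula for $\mc O_Y$ was applied earlier to
varieties over $\mb C((t))$ by Kesteloot and Nicaise \cite{KN}. The
families of \cite[Theorem~4.8]{Fei} come out as a by-product
(Corollary~\ref{cor:family}).

\subsection*{Constant terms}
The pair $(\Qt,a)$ also defines the $\mb F_q$-algebra
$\Lambda_{q,a}=(\Fbar_q\Qt)^{a\circ\Frob_q}$, a species with vertex
fields $\mb F_{q^{d_i}}$. By \cite[Corollary~9.2]{DengDu}, its
indecomposables of rank $\beta$ are counted by a polynomial
$I_{\beta,a}\in\mb Q[T]$ evaluated at $q$. Let $\mathfrak g(C)$ be the
complex Kac--Moody algebra of $C$.

\begin{theoremC}[Fei]
If $\beta\ne0$, then $I_{\beta,a}(0)=\dim\mathfrak g(C)_\beta$. In
particular this constant depends only on $C$ and $\beta$.
\end{theoremC}

Fei deduces this from his Theorem~B, a trace formula on BPS cohomology,
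together with Davison's description of the BPS Lie algebra in degree zero
and a twining character formula. We neither use nor reprove Theorem~B.
Our route follows \cite[Section~1.7]{BSV}, where Kac's conjecture is read
off from the number of points of the nilpotent variety. In \cite{BSV}
that number is found, for $a=\mathrm{id}$ and large characteristic, from
Hausel's Betti numbers of Nakajima varieties.
Proposition~\ref{prop:reciprocity} finds it by an elementary double count,
for every $a$ and every finite field.

\subsection*{Conventions and organization}
Modules are finite-dimensional right modules. Varieties are reduced but
may be reducible. We fix embeddings of $\Qalg$ into $k$ and into $\mb C$.
The representation space of $\Qt$ in dimension $\alpha$ is $V_\alpha$,
and $G_\alpha=\prod_v\mathrm{GL}_{\alpha_v}$ acts on it. Both are defined
over $\mb Z$, and $q_{\Qt}(\alpha)=\dim G_\alpha-\dim V_\alpha$.

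Section~\ref{sec:unfold} recalls descent, Section~\ref{sec:fixed}
contains steps~(2) and~(3), and Section~\ref{sec:classification} proves
Theorem~A. Section~\ref{sec:constant} proves Theorem~C and is independent
of Sections~\ref{sec:fixed} and~\ref{sec:classification}. No result of
\cite{Fei} is assumed.

\section{Unfolding and Galois orbits}\label{sec:unfold}

This section is standard; compare \cite[Sections~1--2]{Fei} and, over
finite fields, \cite{DengDu}. By the Newton--Puiseux theorem, $\Kbar$ is
algebraically closed and the $K_m$ are the only finite extensions of $K$
in it. They are $C_1$ fields \cite{Lang}, so every finite-dimensional
division algebra over $K$ is one of them. Choose primitive roots of unity
$\zeta_m\in\Qalg$ with $\zeta_{mn}^n=\zeta_m$, and define
$\sigma\in\op{Gal}(\Kbar/K)$ by $\sigma(t^{1/m})=\zeta_mt^{1/m}$.

Each $A_{ij}$ is a direct sum of field factors $L$ of
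$K_{d_i}\otimes_KK_{d_j}$. The vertices of $\Qt$ are the primitive
idempotents of $\Kbar\otimes_KR$, and its arrows are those of the
algebras $\Kbar\otimes_KL$. These are bases of $R_{\Kbar}$ and
$A_{\Kbar}$, so $\Lambda_{\Kbar}=\Kbar\Qt$. The map $\sigma\otimes1$
permutes them, and this permutation is $a$. Its order divides
$N=\op{lcm}_id_i$.

For a representation $X=(X_b)$ of $\Qt$ over $\Kbar$, given by matrices,
the conjugate of $X$ under $\sigma\otimes1$ is the representation $FX$
with
\begin{equation}\label{eq:twist}
(FX)_{a(b)}=\sigma(X_b),\qquad\dimv FX=a\,\dimv X.
\end{equation}
The \emph{period} of $X$ is the least $e\ge1$ with $F^eX\cong X$. It is a
multiple of $s(\dimv X)$.

\begin{lemma}\label{lem:descent}
Taking the summands of $M_{\Kbar}$ identifies $\Ind_{\beta,e}(\Lambda)$
with the set of $F$-orbits of classes of indecomposable
$\Kbar\Qt$-modules $X$ of period $e$ with $\mc N_e\dimv X=\iota\beta$.
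\end{lemma}
\begin{proof}
If $M$ is indecomposable, then $\End M/\rad\End M$ is a division algebra,
hence some $K_e$. In characteristic zero the radical commutes with scalar
extension, so the semisimple quotient of $\End M_{\Kbar}$ is
$\Kbar\otimes_KK_e\cong\Kbar^{\,e}$. Thus $M_{\Kbar}$ is a sum of $e$
nonisomorphic indecomposables, one for each factor. Since
$\sigma\otimes1$ permutes the factors cyclically, these summands form one
$F$-orbit. Their dimension vectors add up to $\iota\rk M$.

The orbit determines $M$ by the Noether--Deuring theorem. Finally, any
indecomposable $X$ has a model $X_0$ over some $K_m$, and is a summand of
$\Kbar\otimes_KX_0$. By Krull--Schmidt it occurs in $M_{\Kbar}$ for some
indecomposable summand $M$ of the $\Lambda$-module $X_0$.
\end{proof}

\section{Fixed points and generic arcs}\label{sec:fixed}

\subsection{Polynomial counts}
The Hodge--Deligne polynomial $E(X)\in\mb Z[x,y]$ of a complex
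constructible set is additive over finite partitions and has degree at
most $\dim X$ in $x$. For smooth projective $X$ it equals
$\sum(-1)^{i+j}h^{i,j}(X)x^iy^j$. We use the following three theorems.
\begin{itemize}
\item \emph{Katz's theorem} \cite[Theorem~2.1.8 and Appendix]{HRV}. If a
separated scheme $X$ of finite type over $\mb Z$ has $P(q)$ points over
every $\mb F_q$, where $P\in\mb Z[T]$, then $E(X_{\mb C})=P(xy)$.
\item \emph{Equivariant resolution} \cite[Chapter~3]{Kollar}. In
characteristic zero, a projective variety with an action of a finite
group has an equivariant projective resolution which is an isomorphism
over the smooth locus.
\item \emph{The holomorphic Lefschetz theorem} \cite{AB}. If an
automorphism $u$ of a smooth complex projective variety $Y$ has no fixed
point, then $\sum_i(-1)^i\op{Tr}(u\mid H^i(Y,\mc O_Y))=0$.
\end{itemize}

\begin{lemma}\label{lem:fixed}
Let $Z$ be a constructible subset of an affine space over $\mb Z$, stable
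under a permutation $u$ of the coordinates. Suppose that
$|Z(\mb F_q)|=P(q)$ for all $q$, where $P\in\mb Z[T]$ is monic of degree
$n$. Then $Z_{\Qalg}$ contains a $u$-stable smooth irreducible locally
closed subvariety $U$ of dimension $n$, whose complement in $Z_{\Qalg}$
has smaller dimension. Moreover $U$ has an equivariant smooth projective
compactification $Y$ on which $u$ has a fixed point.
\end{lemma}
\begin{proof}
Let $\overline Z$ be the closure of $Z_{\Qalg}$ and let $d$ be its
dimension. Remove from $\overline Z$ its singular locus, its components
of dimension less than $d$, and the closure of
$\overline Z\setminus Z_{\Qalg}$. What remains is a $u$-stable smooth
variety $U\subseteq Z_{\Qalg}$ of pure dimension $d$. Let $Y$ be an
equivariant resolution of the closure of $U$ in projective space.

Katz's theorem, applied to the disjoint union of the locally closed
pieces of a partition of $Z$, gives $E(Z_{\mb C})=P(xy)$. In particular
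$n\le d$. Both $Z_{\Qalg}\setminus U$ and $Y\setminus U$ have dimension
less than $d$, so $E(Y_{\mb C})$ and $P(xy)$ have the same coefficient of
$x^d$. If $P_d$ denotes the coefficient of $T^d$ in $P$, this says that
\[ \sum_j(-1)^{d+j}h^{d,j}(Y)\,y^j=P_d\,y^d. \]
Now $h^{d,d}(Y)>0$ is the number of components of $Y$. Hence $d=n$, the
variety $Y$ is connected, and $h^{n,j}(Y)=0$ for $j<n$. By Serre duality
$H^i(Y,\mc O_Y)=0$ for $i>0$, so the holomorphic Lefschetz number of $u$
is $1$. The fixed locus of $u$ thus has a complex point, and therefore a
point over $\Qalg$.
\end{proof}

\subsection{Arcs through a fixed point}
A $\Kbar$-point of an irreducible $\Qalg$-variety is called
\emph{generic} if it lies on no proper closed subvariety defined over
$\Qalg$. Equivalently, its coordinates generate a field whose
transcendence degree is the dimension of the variety.

\begin{lemma}\label{lem:arcs}
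Let $Y$ be a smooth irreducible $\Qalg$-variety of dimension $n\ge1$, and
let $u$ be an automorphism of finite order with a fixed point. Let
$s,m\ge1$, and let $\Phi=u\circ\sigma^s$ act on $Y(\Kbar)$. There is a
set $\Omega\subseteq Y(\Kbar)$, consisting of $|K|$ orbits of $\Phi$ of
length $m$, such that every pair of distinct elements of $\Omega$ is a
generic point of $Y\times Y$.
\end{lemma}
\begin{proof}
Let $\ell$ be the order of $u$, and put $e=sm$. At a fixed point $y$,
choose local parameters $z_1,\dots,z_n\in\mc O_{Y,y}$ which are
eigenvectors of $u$, say $z_j\circ u=\zeta_\ell^{-w_j}z_j$ with
$w_j\ge1$. For $b\in k[[t^{1/e}]]^n$, the substitution
\[ \mc O_{Y,y}\subseteq\Qalg[[z_1,\dots,z_n]]\longrightarrow
   k[[t^{1/e\ell}]],\qquad z_j\longmapsto t^{w_j/s\ell}\,b_j \]
converges and defines a point $\pi(b)\in Y(\Kbar)$. Since $\sigma^s$
multiplies $t^{w_j/s\ell}$ by $\zeta_\ell^{w_j}$, which cancels the
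eigenvalue of $u$, we have
\begin{equation}\label{eq:untwist}
\Phi(\pi(b))=\pi(\sigma^sb).
\end{equation}

As $K$ is uncountable, a transcendence basis of $K$ over $\Qalg(t)$ has
$|K|$ elements. After multiplying by powers of $t$ we may take it inside
$k[[t]]$. Index it as $(c_{\lambda jl})$, with $\lambda\in K$,
$1\le j\le n$ and $0\le l<m$. For $r\in\mb Z/m\mb Z$ define
$b^{\lambda,r}$ by
\[ b^{\lambda,r}_j=\sum_{l=0}^{m-1}\zeta_m^{rl}\,t^{l/e}\,c_{\lambda jl},
   \qquad\text{so that}\qquad\sigma^sb^{\lambda,r}=b^{\lambda,r+1}. \]
The matrix $(\zeta_m^{rl}t^{l/e})_{r,l}$ is invertible, and its entries
are algebraic over $\Qalg(t)$. Hence all the values
$z_j(\pi(b^{\lambda,r}))$ together are algebraically independent over
$\Qalg$. Two different indices $(\lambda,r)$ thus give $2n$ independent
values, and so a generic point of $Y\times Y$. By \eqref{eq:untwist}, the
points $\pi(b^{\lambda,r})$ form the required set $\Omega$.
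\end{proof}

\begin{remark}
For projective $Y$ the fixed point cannot be dispensed with, because a
point fixed by $\Phi$ specializes at $t=0$ to a point fixed by $u$. For
example, the lemma fails at $m=1$ when $u$ is a nontrivial translation of
an elliptic curve. Lemma~\ref{lem:fixed} excludes this behaviour.
\end{remark}

\section{Classification by rank and residue degree}
\label{sec:classification}

We need the following results of Kac \cite{Kac80,Kac83} on the ordinary
quiver $\Qt$. Over an algebraically closed field, the dimension vectors
of the indecomposables are the positive roots, and a real root belongs to
exactly one isomorphism class. For a positive root $\alpha$, the number
of classes of absolutely indecomposable representations of dimension
$\alpha$ over $\mb F_q$ is $A_\alpha(q)$, where $A_\alpha\in\mb Z[T]$ is
monic of degree $1-q_{\Qt}(\alpha)$. This degree is positive when
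$\alpha$ is imaginary.

\subsection{Periods at an imaginary root}

\begin{proposition}\label{prop:periods}
Let $\alpha$ be a positive imaginary root and let $e$ be a positive
multiple of $s=s(\alpha)$. There are $|K|$ pairwise nonisomorphic
indecomposable $\Kbar\Qt$-modules of dimension $\alpha$ and period $e$.
\end{proposition}
\begin{proof}
Write $V=V_\alpha$ and $G=G_\alpha$, and consider
\[ Z=\{(X,g)\in V\times G:g\cdot X=X,\
   X\text{ absolutely indecomposable}\}. \]
This set is constructible over $\mb Z$, since the last condition removes
the images of the finitely many direct-sum maps
$G\times V_\gamma\times V_{\alpha-\gamma}\to V$ with $\gamma\ne0,\alpha$.
The automorphism $u=a^s$ permutes the matrix entries of $(X,g)$ and
preserves $Z$. By the orbit--stabilizer formula, each isomorphism class
over $\mb F_q$ contributes $|G(\mb F_q)|$ points to $Z$. Therefore
\[ |Z(\mb F_q)|=|G(\mb F_q)|\,A_\alpha(q), \]
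a monic polynomial of degree $n=\dim G+1-q_{\Qt}(\alpha)>\dim G$.

Take $U\subseteq Y$ from Lemma~\ref{lem:fixed}, and then $\Omega$ from
Lemma~\ref{lem:arcs} with $m=e/s$. The points of $\Omega$ are generic in
$Y$, so they lie in $U$. They are therefore pairs $(X,g)$ with $X$
indecomposable over $\Kbar$.

We claim that distinct points of $\Omega$ have nonisomorphic first
components. For fixed $X$, the pairs $(X',g')\in Z$ with $X'\cong X$ form
a set of dimension $\dim G\cdot X+\dim\Aut X=\dim G$. The condition
$X\cong X'$ thus defines a constructible subset of $U\times U$ over
$\Qalg$ of dimension at most $n+\dim G<2n$. It contains no generic point,
which proves the claim.

By \eqref{eq:twist}, $\Phi=u\circ\sigma^s$ acts on first components as
$F^s$. So the class of each of these $|K|$ modules $X$ has an
$F^s$-orbit of length exactly $m$. The period of $X$ is a multiple of
$s$, hence equals $sm=e$.
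\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem:descent} and Kac's theorem, $\Ind_{\beta,e}(\Lambda)$
is the disjoint union, over $[\alpha]\in\ms R_{\beta,e}$, of the sets of
$F$-orbits of length $e$ that contain an indecomposable of dimension
$\alpha$.

If $\alpha$ is real, there is only one indecomposable $X$ of that
dimension, so $F^jX\cong X$ exactly when $a^j\alpha=\alpha$. Thus
$[\alpha]$ contributes one orbit if $s(\alpha)=e$, and none otherwise. If
$\alpha$ is imaginary, it contributes at least $|K|$ orbits by
Proposition~\ref{prop:periods}. There are at most $|K|$ classes in all,
since a module is given by finitely many elements of $K$. This proves the
formula.

Reversing an arrow bimodule reverses the corresponding arrows of $\Qt$.
It changes neither the roots nor the action of $a$ on them, and so leaves
the formula unchanged. Finally, summing $\mc N_e\alpha=\iota\beta$ over
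the vertices $v$ above $i$ gives $e\sum_v\alpha_v=d_i\beta_i$.
\end{proof}

\subsection{Families}
The same construction gives the geometric supplement to Theorem~A in
\cite[Theorem~4.8]{Fei}. Let $V_\beta$ be the affine $K$-space of
$\Lambda$-module structures on $\bigoplus_iK_{d_i}^{\beta_i}$, and let
$G_\beta$ be its group of base changes. They are the $K$-forms of
$V_{\iota\beta}$ and $G_{\iota\beta}$ defined by $a\circ\sigma$.

\begin{corollary}\label{cor:family}
If $\iota\beta$ is a positive imaginary root, then $V_\beta$ contains a
smooth, geometrically integral, $G_\beta$-stable locally closed
subvariety $W$ with a $K$-point, whose geometric points are
indecomposable with endomorphism algebras of a constant dimension $h$,
such that
\[ \dim W-\dim G_\beta+h=1-q_d(\beta). \]
\end{corollary}
\begin{proof}
Use the notation of Proposition~\ref{prop:periods} with
$\alpha=\iota\beta$ and $s=e=1$. Let $S$ be the closure of the image of
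$U$ in $V$. It is irreducible, and it is stable under $a$ and $G$ because
the closure of $Z_{\Qalg}$ has only one component of dimension $n$. Let
$h$ be the least endomorphism dimension on $S$. Let $W$ be the largest
open subset of $S$ consisting of smooth points that are indecomposable
with endomorphism dimension $h$. It is nonempty and stable under $a$ and
$G$, so it descends to $V_\beta$. The first component of a point of
$\Omega$ is generic in $S$ and fixed by $F$, hence is a $K$-point of $W$.
The inverse image of $W$ in $Z$ has dimension $\dim W+h$ and contains a
dense open subset of $U$. Thus $\dim W+h=n=\dim G+1-q_d(\beta)$.
\end{proof}

Since $\Lambda_{K_m}$ is a ramified species over the Laurent-series field
$K_m$, these results also hold after any finite extension of $K$.

\section{Nilpotent preprojective modules and root multiplicities}
\label{sec:constant}

For $c\in\mb N^I$ put $\x^c=\prod_ix_i^{c_i}$ and
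$(T)_c=\prod_i\prod_{j=1}^{c_i}(1-T^{d_ij})$. \emph{Hua's series} for the
species is
\[ J(\x;T)=\sum_{c^1\ge c^2\ge\cdots}\ \prod_{r\ge1}
   \frac{T^{-q_d(c^r)}\,\x^{c^r}}{(T^{-1})_{c^r-c^{r+1}}}
   \ \in\ \mb Q(T)[[\x]], \]
summed over the weakly decreasing sequences in $\mb N^I$ that are
eventually zero. We shall evaluate it at $T=q$ and at $T=q^{-1}$, where
$q$ is a power of a prime $p$. As $q$ grows, the first point tends to
zero $p$-adically and the second tends to zero in $\mb R$. The two
resulting expressions for $J(\x;0)$ give Theorem~C.

\subsection{Nilpotent endomorphisms}
The double count in the next proof is Hua's \cite{Hua}; for species it
appears in \cite[Proposition~7.3]{Fei}. We need only its reduction modulo
$q$, in which the residue degrees disappear.

\begin{lemma}\label{lem:hua}
The coefficients of $J(\x;q)$ lie in $\mb Z_{(p)}$, and
\[ J(\x;q)\equiv\prod_{\gamma\ne0}(1-\x^\gamma)^{I_{\gamma,a}(q)}
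   \pmod q. \]
\end{lemma}
\begin{proof}
We compute in two ways the sum, over classes of $\Lambda_{q,a}$-modules,
\[ \sum_M\frac{\#\{f\in\End M\text{ nilpotent}\}}{|\Aut M|}\,\x^{\rk M}. \]
First fix the Jordan type of $f$ on the vertex spaces, recorded by
$c^r=\rk(\ker f^r/\ker f^{r-1})$. This type contributes
$|V^f|/|B^\times|$, where $V^f$ is the space of arrow maps commuting with
$f$ and $B$ is the algebra of vertex maps commuting with $f$. The
intertwiners between Jordan blocks of sizes $i$ and $j$ have dimension
$\min(i,j)$. Applying this at the vertices and arrows of $\Qt$ over
$\Fbar_q$ gives $\dim B-\dim V^f=\sum_rq_d(c^r)$. The semisimple quotient
of $B$ is a product of matrix algebras of sizes $c^r_i-c^{r+1}_i$ over
the fields $\mb F_{q^{d_i}}$, so
$|B^\times|/|B|=\prod_r(q^{-1})_{c^r-c^{r+1}}$. The sum is therefore
$J(\x;q)$.

Next write $M=\bigoplus_XX^{n_X}$ with $X$ indecomposable, and let $Q_X$
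be the cardinality of the field $\End X/\rad\End X$. Nilpotence and
invertibility are detected modulo the radical of $\End M$, and there are
$Q^{n^2-n}$ nilpotent $n\times n$ matrices over $\mb F_Q$ \cite{FH}.
Dividing by $|\mathrm{GL}_n(\mb F_Q)|$, we find that the sum is
\[ \prod_X\sum_{n\ge0}
   \frac{Q_X^{n(n-1)/2}}{\prod_{j=1}^n(Q_X^j-1)}\,\x^{n\rk X}. \]
Since $q\mid Q_X$, the factor indexed by $X$ is congruent to
$1-\x^{\rk X}$ modulo $q$.
\end{proof}

\subsection{Surjections onto semisimple modules}
The map $a\circ\Frob_q$ acts on the preprojective algebra of $\Qt$ over
$\Fbar_q$. Its fixed algebra $\Pi$ is an $\mb F_q$-form of that algebra.
A $\Pi$-module is \emph{nilpotent} if a power of the arrow ideal kills
it; such modules are closed under submodules and extensions. Let $S_c$ be
the module of rank $c$ on which the arrows act by zero. Summing over the
classes of nilpotent modules $E$, we put
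\[ L(\x;q)=\sum_Ew(E),\qquad
   w(E)=\frac{q^{q_d(\rk E)}\,\x^{\rk E}}{|\Aut E|}. \]

We use two standard formulas. The first is Crawley-Boevey's
\cite[Lemma~1]{CB}: for $M$ of rank $\gamma$,
\begin{equation}\label{eq:ext}
\dim\Ext^1(S_c,M)-\dim\Hom(S_c,M)=\dim\Hom(M,S_c)-c^{\mathsf T}DC\gamma.
\end{equation}
Over $\Fbar_q$ it expresses the Euler characteristic of the three-term
complex given by vertices, arrows and relations. It descends to $\Pi$,
with dimensions taken over $\mb F_q$, because $\Hom$ and $\Ext^1$ commute
with scalar extension. The second is Riedtmann's formula
\cite{Riedtmann}:
\begin{equation}\label{eq:riedtmann}
\sum_E\frac{\#\{\text{surjections }E\to S_c\text{ with kernel}\cong M\}}
{|\Aut E|}=\frac{|\Ext^1(S_c,M)|}{|\Hom(S_c,M)|\,|\Aut M|}.
\end{equation}

Splitting off a semisimple quotient is the basic construction of
\cite{Lusztig,KS}, and weighting modules by their numbers of surjections
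is the method of moments familiar from the Cohen--Lenstra heuristics.
Combining the two gives a recursion of the kind that fermionic sums are
known to satisfy; compare \cite{FFJMM}.

\begin{proposition}\label{prop:reciprocity}
For every finite field, $L(\x;q)\,J(\x;q^{-1})=1$.
\end{proposition}
\begin{proof}
Write $\Sur$ for the set of surjective homomorphisms, and put
\[ H_c=\sum_E\frac{|\Hom(E,S_c)|}{(q)_c}\,w(E),\qquad
   P_c=\sum_E\frac{|\Sur(E,S_c)|}{(q)_c}\,w(E). \]
Note that $P_0=L(\x;q)$. The module $S_c$ has $(q)_c/((q)_b(q)_{c-b})$
submodules of rank $b$, each isomorphic to $S_b$. Sorting homomorphisms
by their images therefore gives $H_c=\sum_{b\le c}P_b/(q)_{c-b}$.

Now sort surjections by their kernels $M$. If $\rk M=\gamma$, then
$q_d(c+\gamma)=q_d(c)+q_d(\gamma)+c^{\mathsf T}DC\gamma$, and the last
term cancels against the one in \eqref{eq:ext}. Hence
\eqref{eq:riedtmann} gives $P_c=q^{q_d(c)}\x^cH_c$, that is,
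\[ P_c=\sum_{b\le c}\frac{q^{q_d(c)}\,\x^c}{(q)_{c-b}}\,P_b. \]
Substitute this identity into itself repeatedly. The process converges
formally, since each nonzero index contributes a positive power of $\x$,
and it yields
\[ \sum_cP_c=J(\x;q^{-1})\,P_0. \]

It remains to show that $\sum_cP_c=1$. Let $S_b$ be the quotient of $E$
by the image of the arrow ideal. Every map $E\to S_c$ factors through it.
With $Q_i=q^{d_i}$, the $q$-binomial theorem gives
\[ \sum_c\frac{|\Sur(S_b,S_c)|}{(q)_c}
   =\prod_i\sum_{j=0}^{b_i}(-1)^jQ_i^{j(j-1)/2}\binom{b_i}{j}_{\!Q_i}
   =\prod_i\prod_{j=0}^{b_i-1}(1-Q_i^j). \]
This vanishes unless $b=0$. As $E$ is nilpotent, $b=0$ forces $E=0$,
which contributes $1$.
\end{proof}

\begin{example}
Take two vertices joined by a bimodule of dimension $\mu$ over $\mb F_q$.
In a nilpotent module of rank $(1,1)$, either the forward or the backward
map is zero, so there are $2q^\mu-1$ module structures. Up to the common
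factor $q^{d_1+d_2}/((q^{d_1}-1)(q^{d_2}-1))$, the coefficient of $x_1x_2$
in $L(\x;q)J(\x;q^{-1})$ is $q^{-\mu}(2q^\mu-1)-2+q^{-\mu}=0$.
\end{example}

\subsection{The two limits}
Let $\mc L_\alpha$ be Lusztig's variety of nilpotent representations of
dimension $\alpha$ of the preprojective algebra of $\Qt$. It is defined
over $\mb Z$. Over $\mb C$ it has pure dimension $\dim V_\alpha$
\cite[Section~12]{Lusztig}. The Lie algebra enters through the theorem of
Kashiwara and Saito \cite{KS}, in the folded form proved by Savage
\cite[Sections~5--6]{Savage}: the $a$-stable irreducible components of
the complex varieties $\mc L_{\iota\gamma}$ form the crystal $B(\infty)$
of $\mathfrak g(C)$, those of $\mc L_{\iota\gamma}$ having weight
$-\gamma$. If $n_\gamma$ is their number, then by the
Poincar\'e--Birkhoff--Witt theorem
\begin{equation}\label{eq:components}
\sum_\gamma n_\gamma\x^\gamma=\mc D^{-1},\qquad\text{where }\
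\mc D=\prod_{\gamma\ne0}(1-\x^\gamma)^{\dim\mathfrak g(C)_\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem C]
Fix $\beta$, and discard all monomials $\x^\gamma$ with
$\gamma\not\le\beta$. The nilpotent $\Pi$-module structures on fixed
spaces of rank $\gamma$ are the points of $\mc L_{\iota\gamma}(\Fbar_q)$
fixed by $a\circ\Frob_q$. Their group of base changes has order
$q^{\dim G_{\iota\gamma}}(q^{-1})_\gamma$. So the coefficient of
$\x^\gamma$ in $L(\x;q)$ is
\begin{equation}\label{eq:coefficient}
\frac{|\mc L_{\iota\gamma}(\Fbar_q)^{a\circ\Frob_q}|}
     {q^{\dim V_{\iota\gamma}}\,(q^{-1})_\gamma}.
\end{equation}

The complex components of the finitely many $\mc L_{\iota\gamma}$ are
defined over a number field. At almost all of its primes they reduce
bijectively to the geometric components of the reduction, preserving
dimensions and the action of $a$. Choose such a prime, with residue field
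$\mb F_{q_0}$ of characteristic $p$. Let $q=q_0^f$, where $f\to\infty$
and $f\equiv1\pmod N$. Then $a\circ\Frob_q=(a\circ\Frob_{q_0})^f$. Hence
the numerator of \eqref{eq:coefficient} counts the $\mb F_q$-points of
one fixed $\mb F_{q_0}$-variety, and exactly $n_\gamma$ of its geometric
components are defined over $\mb F_q$. By the Lang--Weil estimate
\cite{LW}, \eqref{eq:coefficient} tends to $n_\gamma$.

Proposition~\ref{prop:reciprocity} and \eqref{eq:components} now show
that $J(\x;q^{-1})\to\mc D$ in the real topology. The coefficients of $J$
are rational functions of $T$, so they are regular at $T=0$, and
$J(\x;0)=\mc D$.

The same sequence $q$ tends to zero in $\mb Q_p$. There
$J(\x;q)\to J(\x;0)$ and $I_{\gamma,a}(q)\to I_{\gamma,a}(0)$. Each
coefficient of the product in Lemma~\ref{lem:hua} is a rational
polynomial in the exponents, so passing to the limit in that lemma gives
\[ \mc D=\prod_{\gamma\ne0}(1-\x^\gamma)^{I_{\gamma,a}(0)}. \]
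The exponents of such a product are determined by induction on $\gamma$.
Therefore $I_{\beta,a}(0)=\dim\mathfrak g(C)_\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point
formula for elliptic complexes. II}, Ann. of Math. \textbf{88} (1968),
451--491.

\bibitem{BSV} T.~Bozec, O.~Schiffmann and E.~Vasserot, \emph{On the
number of points of nilpotent quiver varieties over finite fields}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1501--1544;
arXiv:1701.01797.

\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of
Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{CBVdB} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely
indecomposable representations and Kac--Moody Lie algebras}, Invent.
Math. \textbf{155} (2004), 537--559.

\bibitem{DengDu} B.~Deng and J.~Du, \emph{Frobenius morphisms and
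representations of algebras}, Trans. Amer. Math. Soc. \textbf{358}
(2006), 3591--3622.

\bibitem{Fei} J.~Fei, \emph{Arithmetic Kac theory for ramified species},
arXiv:2611.07549 (2026).

\bibitem{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
\emph{Fermionic formulas for eigenfunctions of the difference Toda
Hamiltonian}, Lett. Math. Phys. \textbf{88} (2009), 39--77.

\bibitem{FH} N.~J. Fine and I.~N. Herstein, \emph{The probability that a
matrix be nilpotent}, Illinois J. Math. \textbf{2} (1958), 499--504.

\bibitem{Hausel} T.~Hausel, \emph{Kac's conjecture from Nakajima quiver
varieties}, Invent. Math. \textbf{181} (2010), 21--37.

\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge
polynomials of character varieties}, with an appendix by N.~M. Katz,
Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Hua} J.~Hua, \emph{Counting representations of quivers over
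finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem{Hubery} A.~Hubery, \emph{Quiver representations respecting a
quiver automorphism: a generalisation of a theorem of Kac}, J. London
Math. Soc. \textbf{69} (2004), 79--96.

\bibitem{Kac80} V.~G. Kac, \emph{Infinite root systems, representations
of graphs and invariant theory}, Invent. Math. \textbf{56} (1980),
57--92.

\bibitem{Kac83} V.~G. Kac, \emph{Root systems, representations of quivers
and invariant theory}, Lecture Notes in Math. \textbf{996}, Springer,
1983, 74--108.

\bibitem{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of
crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem{KN} L.~Kesteloot and J.~Nicaise, \emph{The specialization index
of a variety over a discretely valued field}, arXiv:1505.08018.

\bibitem{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of
singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press,
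2007.

\bibitem{Lang} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math.
\textbf{55} (1952), 373--390.

\bibitem{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in
finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Lusztig} G.~Lusztig, \emph{Quivers, perverse sheaves, and
quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991),
365--421.

\bibitem{Riedtmann} C.~Riedtmann, \emph{Lie algebras generated by
indecomposables}, J. Algebra \textbf{170} (1994), 526--546.

\bibitem{Savage} A.~Savage, \emph{A geometric construction of crystal
graphs using quiver varieties: extension to the non-simply laced case},
Contemp. Math. \textbf{392} (2005), 133--154; arXiv:math/0406073.

\end{thebibliography}
\end{document}
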